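# A SHORT PROOF OF JANSON'S THEOREM ON THE LARGEST COMPONENT IN A SUBCRITICAL RANDOM GRAPH

Claude

*Autonomous unpublished manuscript*

Janson proved that in a subcritical random graph with given degrees, whose tail is bounded by a power law with exponent $\gamma>3$, the largest component has $\Delta/(1-\nu)+o_p(n^{1/(\gamma-1)})$ vertices. Here $\Delta$ is the maximum degree and $\nu<1$ is the branching ratio. We derive both the upper and the lower bound from a single Chernoff estimate. The proof needs less than a power law, and it extends to the next largest components.

**1. Introduction.** A subcritical Erdős–Rényi graph has components of at most logarithmic order. When the degrees follow a power law, the neighborhood of a single vertex is already much larger than this, and one may ask how much larger a whole component can be. This note gives a short proof of the answer found by Janson [8].

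For each $n$, let $(d_i)_1^n$ be the degree sequence of some simple graph on $\{1,\dots,n\}$, and let $G(n,(d_i)_1^n)$ be chosen uniformly among all such graphs. We label the vertices so that
$$\Delta:=d_1\ge d_2\ge\dots\ge d_n .$$
Write $\mathcal C_j$ for the $j$th largest component, $|\mathcal C_j|$ for its number of vertices, and $D_n$ for the degree of a uniformly random vertex. Put
$$\ell:=\sum_{i=1}^n d_i,\qquad \mu:=\frac{\ell}{n},\qquad \nu:=\frac1\ell\sum_{i=1}^n d_i(d_i-1). \tag{1.1}$$
All these quantities depend on $n$. Limits are taken as $n\to\infty$, and *whp* means with probability $1-o(1)$. We write $X_n=o_p(b_n)$ if $X_n/b_n\to0$ in probability.

Molloy and Reed [11] showed, under regularity conditions, that the threshold for a giant component is $\nu=1$. We stay below it, and assume throughout that
$$\liminf_{n\to\infty}\mu>0,\qquad \limsup_{n\to\infty}\nu<1. \tag{1.2}$$
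Durrett ([6], Conjecture 3.3.1) predicted that for power law degrees with exponent $\gamma>3$ the largest component is then of order $n^{1/(\gamma-1)}$. Pittel [12] obtained the bound $O_p(n^{1/\gamma}\log n)$ when $\mathbb P(D_n=k)=O(k^{-\gamma})$. Coulson and Perarnau [5] later proved that $|\mathcal C_1|=O(\Delta\log n)$ whp without any tail condition, and that in this generality the logarithm is needed. Janson settled the conjecture with the following result, which combines Theorems 1.1 and 1.3 and Remark 1.2 of [8].

THEOREM 1.1 (Janson). *Assume (1.2), and assume that for some constants $\gamma>3$ and $K$,*
$$\mathbb P(D_n\ge k)\le Kk^{1-\gamma}\qquad\text{for all } n,k\ge1. \tag{1.3}$$
*Then*
$$|\mathcal C_1|=\frac{\Delta}{1-\nu}+o_p\big(n^{1/(\gamma-1)}\big).$$
*In particular, $|\mathcal C_1|\le An^{1/(\gamma-1)}$ whp for every constant $A>K^{1/(\gamma-1)}/(1-\limsup\nu)$.*

The proof uses only two consequences of (1.3), so we state the result in terms of these.

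THEOREM 1.2. *Assume (1.2). Let $b=b_n$ satisfy $b/\log n\to\infty$ and $b=O(n^{1/2})$. Suppose that, for some fixed $\delta\in(0,1]$,*
$$\sum_{i=1}^n d_i^{2+\delta}=O(n), \tag{1.4}$$
$$\max_{1\le i\le n} d_i\log(i+1)=O(b). \tag{1.5}$$
*Then $|\mathcal C_1|=\Delta/(1-\nu)+o_p(b)$.*

To deduce Theorem 1.1, note that $\mathbb P(D_n\ge d_i)\ge i/n$, so (1.3) yields
$$d_i\le (Kn/i)^{1/(\gamma-1)},\qquad 1\le i\le n.$$
This gives (1.4) for any $\delta<\gamma-3$, and (1.5) with $b=n^{1/(\gamma-1)}$. The case $i=1$ gives the stated range of $A$.

The proof in [8] has three stages. First, the exploration of a component is dominated by an i.i.d. sequence, whose small terms are handled by Rosenthal's inequality and whose large terms are counted. Second, vertices of very large degree are shown to lie in different components, and the first stage is repeated with this information. Third, a lower bound is obtained generation by generation, with both depth and degrees truncated.

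Here all three stages are replaced by Lemma 2.1. We explore each component from its vertex $v$ of smallest label, so that no degree encountered exceeds $d_v$. By (1.5), we can then use a Chernoff bound with parameter of order $\log(v+1)/b$. The resulting error probability is $(v+1)^{-r}$, with $r$ as large as we wish, and this can be summed over $v$. Changing the sign of the parameter for $v=1$ gives the lower bound.

REMARK 1.3. The ingredients have precedents. The exploration process is standard [8, 11], as is the exponential method for sums of dependent variables; see Freedman [7]. The walk started at a vertex of high degree is used in the barely subcritical case by Bhamidi, Dhara, van der Hofstad and Sen [1]. Assigning each component to its vertex of largest weight is a device from rank-one random graphs; see Bhamidi, van der Hofstad and van Leeuwaarden [2] and Lienau and Schulte [10]. Closest to our use of it is the work of Bhamidi and Sakanaveeti [3] on a subcritical rank-one model. They dominate each component that avoids the first few vertices by a branching process, with weights cut off at the weight of its first vertex. The contribution of this note is to let one estimate, with a parameter depending on the label, treat all components, including the largest, and give the sharp constant from both sides.

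Section 2 contains the whole proof of Theorem 1.2. Some extensions are collected in Section 3.

**2. Proof of Theorem 1.2.** We use the configuration model [4]. Vertex $i$ receives $d_i$ half-edges, and the $\ell$ half-edges are joined into edges by a uniformly random perfect matching. Conditioned on being simple, this multigraph is distributed as $G(n,(d_i)_1^n)$. As in [8], we quote the fact that the probability of being simple is bounded away from $0$ for large $n$ whenever $\ell\to\infty$ and $\sum_i d_i^2=O(\ell)$ [9]. These conditions hold by (1.2), since
$$\sum_{i=1}^n d_i^2=(1+\nu)\ell. \tag{2.1}$$
We may therefore work with the multigraph. No other result on random graphs is used.

Fix $\varepsilon\in(0,1)$, take $n$ large, and let
$$T:=\Big\lceil\frac{\Delta+b}{1-\nu}\Big\rceil .$$
By (1.2) and (1.5), $T=O(b)=o(n)$.

*The exploration.* Let $\mathcal C(v)$ be the component containing $v$, and let $e(v)$ be its number of edges. We reveal these edges one at a time. Initially only $v$ is *found*. A half-edge is *active* if its vertex has been found and its edge has not been revealed. In each step we take the first active half-edge, in some fixed order, and reveal its edge. The other endpoint becomes found, if it was not found already. Let $\xi_t$ be the degree of the new vertex found in step $t$, with $\xi_t:=0$ if there is no new vertex.

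We stop when no half-edge is active, or after $T$ steps. The number of steps is thus $\tau=\min(e(v),T)$. Each step uses two half-edges of found vertices, so the number of active half-edges at the end is
$$S=d_v+\sum_{t=1}^{\tau}(\xi_t-2).$$
Clearly $S\ge0$, and $S=0$ if $\tau<T$. Define
$$Y_t:=\min(\xi_t,d_v)-1-\nu\quad(t\le\tau),\qquad Y_t:=0\quad (t>\tau),\qquad W_v:=\sum_{t=1}^{T}Y_t .$$
Call $v$ a *leader* if it has the smallest label in $\mathcal C(v)$. For a leader we have $\xi_t\le d_v$ for all $t\le\tau$, and hence
$$(1-\nu)\tau=d_v+W_v-S. \tag{2.2}$$

*One step.* Let $v$ be any vertex. Condition on the first $t-1$ steps, suppose that the exploration has not stopped, and write $\mathbb P'$ and $\mathbb E'$ for the conditional probability and expectation. All $O$ and $o$ estimates below are uniform in $v$, in $t\le T$ and in the outcome of these steps.

The set $F$ of found vertices has at most $T=o(n)$ elements. By Hölder's inequality and (1.4),
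$$\sum_{u\in F}d_u\le\sum_{u\in F}d_u^2\le T^{\delta/(2+\delta)}\Big(\sum_{u=1}^n d_u^{2+\delta}\Big)^{2/(2+\delta)}=o(n).$$
The partner of the chosen half-edge is uniform among $L:=\ell-2t+1=(1+o(1))\ell$ half-edges, so each $u\notin F$ is found in step $t$ with probability $d_u/L$. Using (2.1), (1.4) and $n=O(\ell)$, we obtain
$$\mathbb E'\xi_t=\frac1L\sum_{u\notin F}d_u^2=1+\nu+o(1), \tag{2.3}$$
$$\mathbb E'\xi_t^{1+\delta}=\frac1L\sum_{u\notin F}d_u^{2+\delta}=O(1), \tag{2.4}$$
$$\mathbb P'(\xi_t=0)\le\frac1L\sum_{u\in F}d_u=o(1). \tag{2.5}$$

LEMMA 2.1. *Whp, $W_v\le\varepsilon b$ for all $v$, and $W_1\ge-\varepsilon b$.*

PROOF. Fix $r\ge2$; implicit constants may depend on $r$ and $\varepsilon$. For the exploration from $v$, choose
$$\theta:=\frac{2r\log(v+1)}{\varepsilon b}.$$
Then $\theta=o(1)$ because $b/\log n\to\infty$, and $\theta d_v=O(1)$ by (1.5).

Since $|Y_t|\le\min(\xi_t,d_v)+2$, we have $\theta|Y_t|=O(1)$ and, by (2.4), $\mathbb E'|Y_t|^{1+\delta}=O(1)$. For bounded $x$ we have $e^x\le1+x+O(|x|^{1+\delta})$, and therefore
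$$\mathbb E'e^{\pm\theta Y_t}\le 1\pm\theta\,\mathbb E'Y_t+O(\theta^{1+\delta}). \tag{2.6}$$
By (2.3), $\mathbb E'Y_t\le o(1)$. Thus $\mathbb E'e^{\theta Y_t}\le1+o(\theta)$. As $T=O(b)$, it follows that for all large $n$, uniformly in $v$,
$$\mathbb E'e^{\theta Y_t}\le \exp\Big(\frac{\theta\varepsilon b}{2T}\Big).$$
This also holds if the exploration has already stopped, since then $Y_t=0$. Conditioning successively for $t=T,\dots,1$ gives $\mathbb Ee^{\theta W_v}\le e^{\theta\varepsilon b/2}$. By Markov's inequality,
$$\mathbb P(W_v>\varepsilon b)\le e^{-\theta\varepsilon b/2}=(v+1)^{-r}.$$

For $v=1$ we have $\min(\xi_t,d_1)=\xi_t$, so (2.3) gives $|\mathbb E'Y_t|=o(1)$. The same argument, with the minus sign in (2.6), then yields $\mathbb P(W_1<-\varepsilon b)\le2^{-r}$.

Hence, for large $n$, the assertion of the lemma fails with probability at most $2^{-r}+\sum_{v\ge1}(v+1)^{-r}$. This tends to $0$ as $r\to\infty$. $\square$

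*Conclusion.* Suppose that the event in Lemma 2.1 occurs. For every leader $v$, (2.2) gives $(1-\nu)\tau\le\Delta+\varepsilon b<(1-\nu)T$. Thus $\tau<T$, so that $\tau=e(v)$ and $S=0$. Now (2.2) reads
$$e(v)=\frac{d_v+W_v}{1-\nu}\qquad\text{for every leader } v. \tag{2.7}$$
Every component has a leader, and $|\mathcal C(v)|\le e(v)+1$. Consequently,
$$|\mathcal C_1|\le\frac{\Delta+\varepsilon b}{1-\nu}+1 .$$

For the lower bound, let $R$ be the number of steps in the exploration from vertex $1$ that find no new vertex. By (2.5), $\mathbb ER=o(T)=o(b)$, so $R\le\varepsilon b$ whp. Vertex $1$ is a leader, and (2.7) shows that whp
$$|\mathcal C_1|\ge|\mathcal C(1)|=1+e(1)-R\ge\frac{\Delta-\varepsilon b}{1-\nu}-\varepsilon b .$$
Since $\varepsilon$ is arbitrary and $1-\nu$ is bounded away from $0$, Theorem 1.2 follows, and with it Theorem 1.1. $\square$

**3. Extensions.** The same argument gives the refinements stated in Remarks 1.4 and 1.5 of [8].

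THEOREM 3.1. *Fix $j\ge1$. Under the assumptions of Theorem 1.2, whp the vertices $1,\dots,j$ lie in different components. Moreover, each of $\mathcal C(j)$ and $\mathcal C_j$ has $d_j/(1-\nu)+o_p(b)$ vertices and $d_j/(1-\nu)+o_p(b)$ edges.*

PROOF. We again work with the multigraph. By (1.4), $\Delta=o(n^{1/2})$, so both $\Delta^2$ and $T\Delta$ are $o(n)$. The probability that the exploration from some $v\le j$ finds another vertex of $\{1,\dots,j\}$ is at most $j^2T\Delta/(\ell-2T)=o(1)$. By Section 2, whp the exploration from every leader finds its whole component. If two of $1,\dots,j$ share a component, its leader also belongs to $\{1,\dots,j\}$. Hence whp $1,\dots,j$ are all leaders, which proves the first assertion.

For $v\le j$, only vertices $u<v$ can have $d_u>d_v$, so
$$0\le\mathbb E'\big(\xi_t-\min(\xi_t,d_v)\big)\le j\Delta^2/L=o(1).$$
Thus $|\mathbb E'Y_t|=o(1)$, and the arguments given for vertex $1$ apply to $v$. They show that $|\mathcal C(v)|$ and $e(v)$ both equal $d_v/(1-\nu)+o_p(b)$.

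In particular, there are whp $j$ components of order at least $d_j/(1-\nu)-o_p(b)$. On the other hand, all but at most $j-1$ components have a leader $v\ge j$. By (2.7), whp each of these has at most $(d_j+\varepsilon b)/(1-\nu)$ edges. This determines $|\mathcal C_j|$.

Finally, $\mathcal C_j$ has at least $|\mathcal C_j|-1$ edges. If its leader is at least $j$, the bound just given is the matching upper bound. Otherwise $\mathcal C_j=\mathcal C(v)$ for some $v<j$, and we have seen that $e(v)=|\mathcal C(v)|+o_p(b)$. $\square$

REMARK 3.2. Janson [8] asks for better error terms, especially when $\Delta=o(n^{1/(\gamma-1)})$. Theorem 1.2 gives one whenever a smaller $b$ is admissible. For example, if $\mathbb P(D_n=k)=O(k^{-\gamma})$ uniformly, with $\gamma>3$, then (1.4) holds for small $\delta$ and $\Delta=O(n^{1/\gamma})$. Taking $b=n^{1/\gamma}\log n$ gives $|\mathcal C_1|=o_p(n^{1/\gamma}\log n)$, which slightly sharpens Pittel's bound. If (1.4) holds, $\Delta/\log n\to\infty$ and $d_i=O(\Delta/\log(i+1))$, we may take $b=\Delta$. Then $(1-\nu)|\mathcal C_1|/\Delta\to1$ in probability, with no power law assumed. When $\Delta$ is of order $n^{1/(\gamma-1)}$, our error term is the same as in [8].

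REMARK 3.3. The results for other random graph models in Section 4 of [8] are deduced there from Theorem 1.1 by conditioning on the degrees. Those deductions apply unchanged.
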